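\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvh}{\operatorname{div}_h}
\newcommand{\nh}{\nabla_h}
\newcommand{\nep}{\nabla_\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sd}{\mathsf d}
\newcommand{\fc}{\mathfrak c}
\newcommand{\PP}{\mathbb P}
\newcommand{\ddt}{\frac{d}{dt}}

\title{Global-in-time justification of the hydrostatic-anelastic approximation for barotropic flow with arbitrary stratification}
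\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes system with eddy viscosity when the Mach number and the aspect ratio equal the same small number $\e$. Lin and Liu recently justified the limit $\e\to0$ on a short time interval, for isothermal flow under an artificially small gravity. We treat every increasing pressure law and every smooth gravity potential, with weak or strong stratification. For ill-prepared data of any size and small $\e$, the strong solution is global in time and satisfies bounds independent of $\e$. Its slow part converges, uniformly in $t\ge0$, to the global solution of the anelastic primitive equations. The rate is $\e$ for weak stratification, and $\e|\log\e|^{1/2}$ for strong stratification.
\end{abstract}

\tableofcontents

\section{Introduction}

Atmospheric and oceanic flows of large scale are shallow, and they are slow compared with sound. If the aspect ratio and the Mach number both equal $\e\ll1$, a barotropic flow with eddy viscosity in $\Omega=\mathbb T^2\times(0,1)$ is described by
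\begin{equation}\label{CNS}
\begin{gathered}
\partial_t\rho+\dvh(\rho v)+\partial_z(\rho w)=0,\\
\rho D_tv+\e^{-2}\nh p(\rho)=\Delta v,\qquad
\rho D_tw+\e^{-4}\bigl(\partial_zp(\rho)+\rho G'(z)\bigr)=\Delta w,\\
(w,\partial_zv)|_{z=0,1}=0 .
\end{gathered}
\end{equation}
Here $\rho$ is the density, $v$ and $w$ are the horizontal and vertical velocities, $D_t=\partial_t+v\cdot\nh+w\partial_z$, and $G$ is the scaled gravity potential. The choice $G=\e g(z)$ gives weak stratification, and $G=g(z)$ gives strong stratification. Uniform gravity corresponds to $g=z$. If the equilibrium density tends to $\varrho(z)$, the expected limit is the system of anelastic primitive equations
\begin{equation}\label{PE}
\begin{gathered}
\varrho\,(\partial_tv_p+v_p\cdot\nh v_p+w_p\partial_zv_p+\nh\Pi)=\Delta v_p,\qquad \partial_z\Pi=0,\\
\dvh(\varrho v_p)+\partial_z(\varrho w_p)=0,\qquad (w_p,\partial_zv_p)|_{z=0,1}=0 .
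\end{gathered}
\end{equation}
For weak stratification $\varrho$ is constant, and \eqref{PE} is the incompressible primitive system.

That system was derived from the incompressible Navier--Stokes equations in \cite{AG,LiTiti}. Its global well-posedness is due to Cao and Titi \cite{CT}; see also \cite{Ko,KZ,HK}. For compressible flows, Liu and Titi studied the hydrostatic limit \cite{LT24} and the low Mach number limit \cite{LT20,LT23} separately. Mu \cite{Mu} obtained \eqref{PE} with variable $\varrho$ from the compressible primitive equations, locally in time. He also remarks that \eqref{PE} is globally regular under constraints on the viscosities.

At fixed aspect ratio, the anelastic limit of weak solutions is treated in \cite{Mas07}. Ou and Wang \cite{OW} recently proved a local-in-time rate for strong solutions with ill-prepared data. On the torus and without gravity, Gallagher \cite{Ga} and Danchin \cite{Da} deduced long-time existence at low Mach number from the behavior of the limit equations. They use Schochet's filtering method \cite{Sc}; see also \cite{Mas01}.

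The closest work is that of Lin and Liu \cite{LL}, who introduced the joint limit in \eqref{CNS}. They identified three components: a slow wave, a horizontal acoustic wave of frequency $\e^{-1}$, and a vertical acoustic wave of frequency $\e^{-2}$. They assume $p(\rho)=\rho$ and $G=\e g$, where $g$ is even and periodic with derivatives of size $O(\e)$. Under these assumptions they prove uniform $H^3$ bounds on a short time interval, and convergence along a subsequence. They leave isentropic flow and strong stratification open, and suggest that the limit may fail for $g=z$.

Our results can be summarized as follows. Precise versions are Theorems \ref{thm:global} and \ref{thm:limit}.

\begin{theorem}[Global uniform stability]
Let $p'>0$, and let the stratification be arbitrary and free of vacuum. Let the three waves have any prescribed initial size. Then, for small $\e$, system \eqref{CNS} has a unique global strong solution, with bounds independent of $\e$ and $t$.
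\end{theorem}

\begin{theorem}[Asymptotic limit]
System \eqref{PE} is globally well-posed in $H^1$. The slow part of the solution of \eqref{CNS} converges to the solution of \eqref{PE} at an explicit rate, uniformly in $t\ge0$.
\end{theorem}

From \cite{LL} we take the three-wave picture and the use of the acoustic wave equation to control $w$, which goes back to \cite{LT24}. Two further ideas are needed.

First, for a nonlinear pressure law the horizontal wave changes the frequency of the vertical wave by $O(\e^{-1})$. Horizontal derivatives of the wave equation are then singular, which is the obstruction noted in \cite{LL}. We close the estimates at the $H^1$ level, where such derivatives are needed only with a small weight.

Second, the amplitude of the vertical wave solves a three-dimensional system that resembles the Khokhlov--Zabolotskaya--Kuznetsov equation \cite{Ku}. Its energy is supercritical, and its resonances depend on $\varrho$. However, the resonant terms conserve the energy of each vertical column. This gives a global $L^6$ bound for the column amplitude, whatever the resonances are.

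Section \ref{sec:ref} reformulates the system and states the theorems. Section \ref{sec:uniform} proves the uniform estimate for short times, and Section \ref{sec:limit} treats the slow dynamics. In Section \ref{sec:waves} we bound the acoustic waves for all times and complete the proofs. Section \ref{sec:remarks} contains some remarks.

\section{Reformulation and main theorems}\label{sec:ref}

\subsection{Reformulation}

Throughout, $p\in C^\infty(0,\infty)$ and $p'>0$. The potential $G=G^\e$ has an equilibrium density $\rho_s=\rho_s^\e(z)$, that is, $\partial_zp(\rho_s)+\rho_sG'=0$. We assume only that
\[
\rho_s\to\varrho\quad\text{in }C^3([0,1])\text{ as }\e\to0,\qquad \varrho>0 .
\]
Let $h'=p'/\rho$ and $R=h^{-1}$, and normalize $G=-h(\rho_s)$. Define $q$ by $\rho=R(\e q-G)$, and set
\begin{gather*}
c^2=p'(\rho),\quad A=\rho/c^2,\quad U=(v,w),\quad u=(v,\e w),\quad \nep=(\nh,\e^{-1}\partial_z),\\
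\delta=\dv U,\qquad \eta=\e\partial_tq,\qquad \theta=\e^{-1}\partial_zq .
\end{gather*}
The subscripts $s$ and $\varrho$ indicate evaluation at $\rho_s$ and $\varrho$. The subscripts $t$, $z$ and $j\in\{1,2\}$ denote derivatives. We have
\begin{equation}\label{drho}
\rho_t=A\eta,\qquad \nh\rho=\e A\nh q,\qquad \rho_z=A(\e^2\theta-G'),
\end{equation}
and \eqref{CNS} becomes
\begin{equation}\label{sym}
\e D_tq+c^2\delta-G'w=0,\qquad D_tu+\e^{-1}\nep q=\rho^{-1}\Delta u .
\end{equation}
The tangential part of $\operatorname{curl}U$ vanishes on the walls, so $\int\Delta U\cdot\nabla\phi=\int\nabla\delta\cdot\nabla\phi$. Testing the momentum equations with $\nabla\phi$ therefore gives the acoustic wave equation
\begin{equation}\label{wave}
\int\rho_{tt}\phi+\frac1\e\int\rho\nep q\cdot\nep\phi-\int\nabla\delta\cdot\nabla\phi=-\int\dv(\rho U\otimes U)\cdot\nabla\phi .
\end{equation}
No boundary condition is imposed on $\phi$.

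We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\av f=\int_0^1f\,dz$. The energy and the dissipation are
\begin{align*}
\cE&=\|q,u\|_{H^1}^2+\|\theta,w_z\|^2+\|\e q,\e^{5/3}v,\e^2w\|_{H^2}^2,\\
\cD&=\|q,u\|_{H^2}^2+\|\theta,w_z\|_{H^1}^2+\|\e^{5/3}v,\e^2w\|_{H^3}^2 .
\end{align*}
Finally,
\[
\PP v=v-\av\varrho^{-1}\nh\Delta_h^{-1}\dvh\av{\varrho v}
\]
is the orthogonal projection in $L^2(\varrho\,dx\,dz)$ onto the fields with $\dvh\av{\varrho v}=0$. For such fields we put $w[v]=-\varrho^{-1}\int_0^z\varrho\dvh v$.

\subsection{Main theorems}

A strong solution satisfies $\rho>0$, $(\rho,U)\in C_tH^2$, $U\in L^2_tH^3$ and $U_t\in L^2_tH^1$. For fixed $\e$ we use the classical local theory (see \cite{Va,Ho}; the scaling changes only lower-order terms). It states that $H^2$ data with $\inf\rho_0>0$ and $(w_0,\partial_zv_0)|_{z=0,1}=0$ generate a unique strong solution. This solution persists as long as $\|\rho,U\|_{H^2}+\|1/\rho\|_\infty$ stays bounded. We call such data \emph{admissible} if also
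\begin{equation}\label{norm}
\int\rho_0=\int\rho_s,\qquad \int\rho_0v_0=0 .
\end{equation}
Both conditions are preserved in time. They can be arranged by adding an $O(\e)$ constant to $h(\rho_s)$ and by a Galilean transformation.

\begin{theorem}[Global uniform stability]\label{thm:global}
For every $M\ge1$ there are $\e_0>0$ and $C_M$ with the following property. For $\e<\e_0$ and admissible data with $\cE(0)\le M$, the strong solution of \eqref{CNS} is global, and
\[
\sup_{t\ge0}\Bigl\{\cE(t)+\int_t^{t+1}\cD\Bigr\}\le C_M .
\]
\end{theorem}

Set
\[
\kappa=\|\rho_s-\varrho\|_{C^1}+\begin{cases}\e&\text{if $p'(\varrho(z))$ is independent of $z$},\\ \e|\log\e|^{1/2}&\text{otherwise}.\end{cases}
\]
In particular, $\kappa=O(\e)$ for weak stratification.

\begin{theorem}[Asymptotic limit with general data]\label{thm:limit}
Let $v_{p,0}=\PP v_{p,0}$, $\int\varrho v_{p,0}=0$ and $\|v_{p,0}\|_{H^1}^2\le M$. Then \eqref{PE} has a unique global strong solution with initial value $v_{p,0}$. The solutions of Theorem \ref{thm:global} satisfy $\sup_t\|\rho-\rho_s\|_{H^1}\le C_M\e$ and
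\begin{equation}\label{rate}
\sup_{t\ge0}\Bigl\{\|\PP v-v_p\|^2+\int_t^{t+1}\|\PP v-v_p\|_{H^1}^2\Bigr\}\le C_M\bigl(\|\PP v_0-v_{p,0}\|^2+\kappa^2\bigr).
\end{equation}
If $\PP v_0\to v_{p,0}$ in $L^2$, then $(v,w)\rightharpoonup(v_p,w_p)$ in $L^2(0,T;H^2\times H^1)$ for every $T$.
\end{theorem}

\begin{remark}
The data of \cite{LL}, restricted to $\Omega$, have bounded $\cE(0)$. Our condition asks for two fewer uniformly bounded derivatives. Accordingly, we do not claim the uniform $H^3$ bound of \cite{LL}.
\end{remark}

\section{Uniform-in-$\e$ estimate}\label{sec:uniform}

\begin{proposition}\label{prop:local}
For each $M\ge1$ there are $\tau(M),K(M)>0$ such that, for small $\e$, admissible data with $\cE(0)\le M$ give a solution on $[0,\tau(M)]$ with $\sup\cE+\int\cD\le K(M)$.
\end{proposition}

\subsection{Product estimates}

Suppose that $\cE\le K$ and that $\e$ is small depending on $K$. The constants $C$ and $\fc>0$, and those in $O(\cdot)$, are independent of $K$. The constants $C_M$ depend also on $M$. The symbols $\lesssim$ and $O_K$ allow dependence on $K$. Put $\sd=(1+\cD)^{1/2}$. By the inequalities of Agmon and Sobolev,
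\begin{equation}\label{table}
\begin{gathered}
\|q\|_\infty+\|\nabla q\|_3\lesssim\e^{-1/2},\qquad \|v\|_\infty\lesssim\e^{-5/6},\qquad \|w\|_\infty\lesssim\e^{-3/2},\qquad \|\theta\|_{H^1}\lesssim\e^{-2},\\
\|w,\nabla v\|_\infty+\|\nabla^2v\|_3\lesssim\e^{-5/6}\sd,\qquad
\|\nabla w\|_\infty+\|\nabla^2w\|_3\lesssim\e^{-3/2}\sd,\qquad \|\nabla\delta\|_3\lesssim\e^{-1}\sd .
\end{gathered}
\end{equation}
In particular, $\rho-\rho_s$ is uniformly small. We also use $|w|\le\|w_z\|_{L^2_z}$ and
\begin{equation}\label{aniso}
\begin{gathered}
\|f\|_{L^4_hL^2_z}^2\le\|f\|_{L^2_zL^4_h}^2\le C\|f\|\,\|f,\nh f\|,\\
\|f\|^2_{L^2_hL^\infty_z}\le C\|f\|\,\|f,f_z\|,\qquad \|f\|_{L^\infty_zL^4_h}\le C\|f\|_{H^1}.
\end{gathered}
\end{equation}

Call $f$ \emph{regular} if $\|f\|\lesssim1$ and $\|f\|_{H^1}\lesssim\sd$. Call it \emph{negligible} if $\e^{-1/6}f$ is regular. By definition, the functions
\[
q,\ \nabla q,\ \theta,\ v,\ \nabla v,\ w,\ w_z,\ \e\nabla w,\ \e^{5/3}\nabla^2v,\ \e^2\nabla^2w
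\]
are regular. A \emph{coefficient} is a smooth function of $(\e q,G,G')$.

\begin{lemma}\label{lem:prod}
Let $f,f_1,f_2,f_3$ be regular, and let $F$ be a coefficient.
\begin{enumerate}
\item[(a)] The functions $\e vf$ and $\e^{5/3}wf$ are negligible. Hence so are $\e U\cdot\nabla q$, $\e^{5/3}U\cdot\nabla v$ and $\e^2U\cdot\nabla w$.
\item[(b)] The functions $Ff$, $U\cdot\nabla F$ and $\dv(FU)$ are regular. They are negligible if $F$ vanishes for $q=0$.
\item[(c)] $\|vf,qf\|\lesssim\sd^{1/2}$, $\ \|wf\|+\e^{1/2}\|f\nabla q\|\lesssim\sd$, and $\int|f_1f_2f_3|\lesssim\sd^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{table} and the product rule. In (c), use $\|f\|_3\lesssim\sd^{1/2}$, $\|f\|_6\lesssim\sd$, and $\|wf\|\le\|w_z\|_{L^4_hL^2_z}\|f\|_{L^4_hL^2_z}$. Part (b) follows from the chain rule, (a), (c) and $\|\e q\|_\infty\lesssim\e^{1/2}$.
\end{proof}

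Thus $\eta$ is regular, and, up to negligible terms,
\begin{equation}\label{eta}
\eta=-c_s^2\delta+G'w,\qquad A\eta=-\dv(\rho_sU).
\end{equation}

In the rest of this section we assume $\cE(0)\le M$ and $\sup_{[0,T]}\cE+\int_0^T\cD\le K$, with $T\le1$. The letter $\cR$ denotes any term with
\[
|\cR|\lesssim\sd^{3/2}+\e^{1/12}\sd^2 .
\]
We take $T$ and $\e$ so small, depending on $K$, that $\int_0^T|\cR|\le1$ for each such term. The identities below hold for strong solutions by mollification, since $U\in L^2_tW^{1,\infty}$ is tangent to the walls.

\subsection{Energy and acoustic wave estimates}

\begin{lemma}\label{lem:first}
We have
$\ \sup_{[0,T]}\bigl(\|q,u\|_{H^1}^2+\|\theta,w_z,\eta\|^2\bigr)+\int_0^T\bigl(\|u\|_{H^2}^2+\|w_z,\eta\|_{H^1}^2\bigr)\le C_M$.
\end{lemma}

\begin{proof}
\emph{Step 1: the energy and $v_z$.} The energy identity is
\begin{equation}\label{energy}
\ddt\int\Bigl(\frac12\rho|u|^2+\frac1{\e^2}\int_{\rho_s}^\rho\bigl(h(a)-h(\rho_s)\bigr)da\Bigr)+\|\nabla u\|^2=0 .
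\end{equation}
The energy in it is comparable to $\|q,u\|^2$. Next, test the equation for $v$ in \eqref{sym} with $-v_{zz}$. The pressure contributes $\int\nh\theta\cdot v_z=O_K(\sd)$. The convection contributes integrals of three regular functions. The viscosity contributes $\int\rho_s^{-1}|\nabla v_z|^2+\cR$. Hence $\ddt\|v_z\|^2+\fc\|\nabla v_z\|^2\le\cR$, and
\begin{equation}\label{Lambda}
\sup\|v_z\|^2+\int_0^T\|v_z\|_{H^1}^2+\int_0^T\Lambda\le C_M,\qquad \Lambda:=\|v_z\|^2\|v_z\|_{H^1}^2 .
\end{equation}

Now put
\begin{gather*}
\cF_1=\int(A|\nh q|^2+\rho|\nh u|^2),\qquad \cF_2=\int(A\eta^2+\rho|\nep q|^2),\\
\cD_1=\|\nabla\nh u\|^2,\qquad\cD_2=\|\nabla w_z\|^2,\qquad
\mathcal C=\Lambda^{1/4}(\cF_1+\cF_2)^{1/4}(\cD_1+\cD_2)^{3/4}.
\end{gather*}
By \eqref{eta},
\begin{equation}\label{equiv}
\begin{gathered}
\|w_z\|\le C(\cF_1+\cF_2)^{1/2}+O_K(\e^{1/6}),\\
\|\eta,A\eta\|_{H^1}\le C(\cD_1+\cD_2)^{1/2}+O_K(1+\e^{1/6}\sd).
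\end{gathered}
\end{equation}
Place $v_z$ in $L^4_hL^2_z$, $\nh w$ in $L^2_hL^\infty_z$, and $w$ in $L^4_hL^\infty_z$. Then \eqref{aniso} gives
\begin{equation}\label{crit}
\int|v_z|\bigl(|\nh w||\nh v|+|\nh w||\eta|+|w||\nh(A\eta)|\bigr)\le C\mathcal C+\cR .
\end{equation}

\emph{Step 2: horizontal derivatives.} Apply $\partial_j$ to \eqref{sym} and test with $(\e^{-1}Aq_j,\rho u_j)$. By \eqref{drho}, the terms of order $\e^{-1}$ add up to $-\int Aq_jU_j\cdot\nabla q$. This cancels the transport commutator of the first equation. Since $D_tA=O(|\delta|)$ and $\partial_jc^2=O(\e|q_j|)$, the remaining errors are at most
\[
C\int\Bigl(|\delta|q_j^2+|\nh v||\nh u|^2+|w_z||\e w_j|^2+\e|\nabla q||u_j||\Delta u|+|w_j||v_z||v_j|\Bigr).
\]
Lemma \ref{lem:prod} and \eqref{crit} yield
\begin{equation}\label{F1}
\cF_1'+2\cD_1\le C\mathcal C+\cR .
\end{equation}

\emph{Step 3: the acoustic energy.} Take $\phi=\eta$ in \eqref{wave}. The first two terms equal $\frac12\cF_2'+\cR$. By \eqref{eta},
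\[
-\int\nabla\delta\cdot\nabla\eta\ge\fc\|\nabla\delta\|^2-C\|\nh w\|^2-\cR .
\]
On the right of \eqref{wave}, write $\dv(\rho U\otimes U)=\rho U\cdot\nabla U-A\eta U$. After integration by parts, the second piece gives $\int\dv(AU)\eta^2=\cR$, up to a constant factor. The first piece gives
\[
\int\eta\bigl(\rho U\cdot\nabla\delta+\rho\nabla U:\nabla U^\top+(U\cdot\nabla U)\cdot\nabla\rho\bigr).
\]
We treat these three terms in turn.

In the first, substitute $\delta=-c^{-2}\eta+c^{-2}G'w$ plus a negligible term. The leading part is $\frac12\int\dv(\rho c^2U)(c^{-2}\eta)^2=\cR$. The other parts are $\cR$ by Lemma \ref{lem:prod}(b),(c).

In the second, every product has regular factors except $2v_z\cdot\nh w$, which is covered by \eqref{crit}.

By \eqref{drho}, the third is bounded by
\[
C\int|\eta|\bigl(\e|\nabla q||U\cdot\nabla v|+|\theta||\e^2U\cdot\nabla w|+|v||\nh w|+|ww_z|\bigr)=\cR .
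\]
Therefore
\begin{equation}\label{F2}
\cF_2'+\fc\cD_2\le C\bigl(\cD_1+\|\nh w\|^2+\mathcal C\bigr)+\cR .
\end{equation}

\emph{Step 4: control of $\nh w$.} Under strong stratification the term $\|\nh w\|^2$ in \eqref{F2} is not small. We control it by an acoustic energy of lower vertical order. Fix $\alpha\in(0,1)$, on which $\lesssim$ may now depend. Let
\[
\mathfrak a(f,g)=\e^2\int\rho\nep f\cdot\nep g,\qquad \mathfrak b(f,g)=\alpha\int Afg+\mathfrak a(f,g).
\]
Define $\Psi$ and $\Upsilon$ by
\[
\mathfrak b(\Psi,g)=\int A\eta g,\qquad \mathfrak b(\Upsilon,g)=\mathfrak a(q/\e,g)\qquad\text{for all } g\in H^1 .
\]
Let $\mathbf f$ denote $(\Psi,\e\nep\Psi)$ or $(\Upsilon,\e\nep\Upsilon)$. Then $\|\mathbf f\|\lesssim1$. When the defining equations are differentiated in $x_j$, the commutators are controlled by
\[
\e\||\nabla q|\mathbf f\|\le \e\|\nabla q\|_{L^\infty_zL^4_h}\|\mathbf f\|_{L^2_zL^4_h}\lesssim(1+\|\nh\mathbf f\|)^{1/2}.
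\]
Hence
\begin{equation}\label{Psi}
\|\nh\mathbf f\|\lesssim\sd,\qquad \mathfrak b(\Psi_j,\Psi_j)^{1/2}\le C\alpha^{-1/2}\|\partial_j(A\eta)\|+O_K(\sd^{1/2}).
\end{equation}
In particular, $\int|\eta||\mathbf f|^2\le\|\eta\|_{L^2_hL^\infty_z}\|\mathbf f\|^2_{L^4_hL^2_z}=\cR$.

Take $\phi=\Psi$ in \eqref{wave}. The first term is $\frac12\ddt\mathfrak b(\Psi,\Psi)+\cR$. The second is $\e^{-2}\mathfrak b(\Upsilon,\Psi)=\e^{-1}\int A\Upsilon q_t$. The function $\Upsilon$ attains the minimum
\[
\mathfrak m=\min_g\Bigl\{\int Ag^2+\alpha^{-1}\mathfrak a(q/\e-g,q/\e-g)\Bigr\}.
\]
So the second term equals $\frac12\mathfrak m'+\cR$. In both cases $\cR$ comes from the time derivatives of $A$ and $\rho$. Put $\cF_3=\mathfrak b(\Psi,\Psi)+\mathfrak m$, so that $0\le\cF_3\le C_\alpha\cF_2$.

The right side of \eqref{wave} is at most
\[
C\int\bigl(|v||\nh v|+|v||\eta|+|w||v_z|\bigr)|\nh\Psi|+C\int\bigl(|v||\nh w|+|w||w_z|+|w||\eta|\bigr)|\Psi_z| .
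\]
By \eqref{Psi}, the term $|w||v_z||\nh\Psi|$ is estimated as in \eqref{crit} and contributes $C_\alpha\mathcal C+\cR$. The others are $\cR$. For $|v||\nh w||\Psi_z|$, use the norms $L^4_hL^2_z$, $L^2_hL^\infty_z$, $L^4_hL^2_z$.

The viscous term is
\[
\sum_j\int w_j\Psi_{jz}-\int\nh\dvh v\cdot\nh\Psi+\cR .
\]
Test the differentiated equation for $\Psi$ with the function $g$ determined by $g_z=w_j/\rho_s$ and $\av{A_sg}=0$. It satisfies $\|g,g_z\|\le C\|w_j\|$ and $\|\e\nh g\|\le C\cD_1^{1/2}$. By \eqref{eta},
\[
\int w_j\Psi_{jz}=\|w_j\|^2-\int\rho_sg\dvh v_j-\alpha\int A_s\Psi_jg-\e^2\int\rho_s\nh\Psi_j\cdot\nh g+\cR .
\]
Since $\av{A_sg}=0$, the term with $\alpha$ is at most $C\alpha\|\Psi_{jz}\|\|w_j\|$. Using \eqref{Psi}, \eqref{equiv} and Young's inequality, we obtain
\begin{equation}\label{F3}
\cF_3'+\|\nh w\|^2\le C\alpha\cD_2+C_\alpha(\cD_1+\mathcal C)+\cR .
\end{equation}

\emph{Step 5: conclusion.} Add a large multiple of \eqref{F3} to \eqref{F2}. Then choose $\alpha$ small, and add a large multiple of \eqref{F1}. This gives a functional $\cF$, comparable to $\cF_1+\cF_2$, with
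\[
\cF'+\fc(\cD_1+\cD_2)\le C\Lambda\cF+\cR .
\]
Gr\"onwall's inequality, together with \eqref{energy}, \eqref{Lambda} and \eqref{equiv}, proves the lemma.
\end{proof}

\subsection{Second-order estimates}

The next two lemmas follow the scheme of Matsumura and Nishida \cite{MN}. The first multiplier is of Bresch--Desjardins type \cite{BD}. Its weight is chosen so that no term $\delta|\nh^2q|^2$ appears.

\begin{lemma}\label{lem:tan}
We have $\ \sup_{[0,T]}\|\e\nabla\nh q\|^2+\int_0^T\|\nep\nh q\|^2\le C_M$.
\end{lemma}

\begin{proof}
Put
\[
\psi=\partial_j\log\rho=\e c^{-2}q_j,\qquad \phi=\frac{\rho\psi}{A_s}=\frac{\rho_j}{A_s}=\frac{\e A}{A_s}q_j,
\]
\[
H=|\nabla^2q|+|\nabla q|+\e|\nabla q|^2,\qquad H_0=|\nh\partial_z\log\rho| .
\]
Then $|\nabla\psi|+|\nabla\phi|\le C\e H$ and $\|H\|\le C\|q\|_{H^2}\lesssim\min(\sd,\e^{-1})$. By \eqref{drho}, $\|H_0\|\lesssim\e+\e^2\sd$. Since $A/A_s=1$ for $q=0$,
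\begin{equation}\label{phi}
\e^{-1}\nep\phi=(A/A_s)\nep q_j+O\bigl((|q|+\e|\nep q|)|q_j|\bigr).
\end{equation}
In particular, $\|\nep\phi\|\lesssim\e\sd$. Apply the anisotropic Sobolev inequality $\|f\|_6\le C\|f\|_{H^1}^{2/3}\|f,f_z\|^{1/3}$ to $f=\nabla q$. It gives
\begin{equation}\label{troisi}
\|\nabla q\|_6\|H\|\lesssim\min(\sd,\e^{-1})^{5/3}(1+\e\sd)^{1/3}\lesssim\e^{-2/3}\sd .
\end{equation}

Differentiate the wave equation \eqref{wave} in $x_j$ and test with $\phi$. The first term is $-\ddt\int\rho_t\phi_j-\int A_s\phi_t^2$, and $\|\phi_t\|\le C\|\nabla(A\eta)\|$. By \eqref{phi}, the second term is at least $\fc\|\nep q_j\|^2-\cR$.

After two integrations by parts in the mixed term, the convection contributes
\[
-\int\partial_j\dvh(\rho v\otimes v)\cdot\nh\phi-\int\partial_j\bigl[2\dvh(\rho wv)+(\rho w^2)_z\bigr]\phi_z .
\]
By Lemma \ref{lem:prod}(a), both $\e\dvh(\rho v\otimes v)$ and $\e^2$ times the bracket are negligible. So this contribution is $\cR$.

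The viscous term is
\[
-\int\frac{\rho}{A_s}\nabla\delta_j\cdot\nabla\psi+\int\nabla\delta\cdot\partial_j\Bigl(\psi\nabla\frac\rho{A_s}\Bigr).
\]
The last integral is at most $C\int|\nabla\delta|(\e+\e^2|\nabla q|)H$, which is $\cR$ by \eqref{table} and \eqref{troisi}. In the first integral we use $\delta=-D_t\log\rho$, which gives
\[
-\partial_k\delta_j=D_t\partial_k\psi+\partial_kU\cdot\nabla\psi+\partial_k(U_j\cdot\nabla\log\rho),\qquad k=1,2,3 .
\]
The first integral therefore equals $\frac12\ddt\int\rho A_s^{-1}|\nabla\psi|^2$, up to an error bounded by
\begin{multline*}
C\int\Bigl(\e^2(|w|+|\nabla v|)H^2+\e^2|\nabla^2v||\nabla q|H+\e|\nabla w|H_0H+|\nh w|H_0+\e^3|\nabla^2w||\theta|H\Bigr)\\
+C\int\e|\nabla\nh w|H .
\end{multline*}
We have $\e^2\|H\|^2\lesssim\e\sd$ and $\e\|H_0\|\|H\|\lesssim\e^2\sd$. With \eqref{table} and \eqref{troisi}, this shows that the first line is $\cR$. Altogether,
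\[
\ddt\int\Bigl(\frac{\rho|\nabla\psi|^2}{2A_s}-\rho_t\phi_j\Bigr)+\fc\|\nep q_j\|^2\le C\|\nabla\eta\|^2+C\cD_1^{1/2}\|q\|_{H^2}+\cR .
\]
Here $\|q\|_{H^2}\le C\|\nep\nh q\|+O_K(1+\e\sd)$. Moreover, $\nabla\psi$ and $\nabla\phi$ differ from $\e c^{-2}\nabla q_j$ and $\e(A/A_s)\nabla q_j$ by $O_K(\e^{1/2})$ in $L^2$. Sum over $j$, integrate in time, and apply Lemma \ref{lem:first}.
\end{proof}

\begin{lemma}\label{lem:normal}
We have $\ \sup_{[0,T]}\|\e q,\e^{5/3}v,\e^2w\|_{H^2}^2+\int_0^T\bigl(\|\theta_z\|^2+\|\e^{5/3}v,\e^2w\|_{H^3}^2\bigr)\le C_M$.
\end{lemma}

\begin{proof}
The function $X=\e^2w_t$ vanishes on the walls and satisfies
\begin{equation}\label{X}
\rho(X+\theta+\e^2U\cdot\nabla w)=\e^2\Delta w .
\end{equation}
In particular, $X$ is regular. Differentiate \eqref{X} in time and test with $X$. The terms containing $\rho_t$ are $\cR$. The commutator is
\[
\int\rho X(Xw_z+\e v_t\cdot\e\nh w).
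\]
It is $\cR$ because $\|\e v_t+\nh q\|\lesssim\e\sd$ and $\|\e\nabla w\|_\infty\lesssim\e^{-1/2}\sd$. In the term $\int\rho X\theta_t$, use \eqref{X} and $\e^2\theta_t=\eta_z$. This gives
\[
\frac12\ddt\int\rho(X^2-\theta^2)+\|\nabla X\|^2=-\int\eta_z\Delta w+\int\rho\eta_zww_z+\int\rho\eta_z\,v\cdot\nh w+\cR .
\]
Since $\int\eta_z\Delta w=\int\nabla\eta\cdot\nabla w_z$, the first two integrals are at most $C(1+\|w_z\|)\|\eta\|_{H^1}\|w_z\|_{H^1}$. After integration by parts in $z$, the third is at most $C\int|\eta||v_z||\nh w|+\cR$. Lemma \ref{lem:first} and \eqref{crit} now bound $X$ in $L^\infty_tL^2\cap L^2_tH^1$ by $C_M$.

Up to a negligible term, $\e^2\Delta w=\rho_s(X+\theta)$. By elliptic regularity and Lemma \ref{lem:tan}, $\e^2w$ is bounded in $L^\infty_tH^2$ and $\e^2\nh w$ is bounded in $L^2_tH^2$, both by $C_M$.

Next write $\log\rho=\ell(\e q,z)$, and let $\ell_1$ denote the derivative in the first argument. Then $(\log\rho)_{zz}=\e^2\Theta+\ell_{zz}$, where
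\[
\Theta=c^{-2}\theta_z+2\ell_{1z}\theta+\e^2\ell_{11}\theta^2 .
\]
We compare the two expressions
\begin{align*}
\e^2\delta_{zz}&=\partial_z\bigl(\rho_s(X+\theta)\bigr)-\e^2\Delta_hw_z+O_K(\e^{1/6}\sd)\quad\text{in }L^2,\\
-\delta_{zz}&=D_t(\log\rho)_{zz}+2U_z\cdot\nabla(\log\rho)_z+U_{zz}\cdot\nabla\log\rho .
\end{align*}
Multiplied by $\e^2$, the last two terms are $O_K(\e^{1/2}\sd)$ in $L^2$. The same holds for $\e^2D_t\ell_{zz}$ and $\e^2\theta^2$. Hence
\[
\e^4D_t\Theta+\rho_sc^2\Theta=f,\qquad \|f\|\le C\bigl(\|X\|_{H^1}+\|\e^2\Delta_hw_z,\theta\|\bigr)+O_K(\e^{1/6}\sd).
\]
Test this equation with $\rho\Theta$. Since $\e^4\|\theta^2\|\lesssim\e$, we obtain bounds for $\e q_{zz}=\e^2\theta_z$ in $L^\infty_tL^2$ and for $\theta_z$ in $L^2_tL^2$. Elliptic regularity then bounds $\e^2w$ in $L^2_tH^3$.

Finally, $\e^{5/3}(v_t-\rho_s^{-1}\Delta v)$ is negligible, and $\ddt\|\Delta v\|^2=-2\int\nabla\Delta v\cdot\nabla v_t$. Thus
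\[
\ddt\|\e^{5/3}\Delta v\|^2+\fc\|\e^{5/3}\nabla\Delta v\|^2\le\cR ,
\]
which gives the bounds for $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
The three lemmas give $\sup\cE+\int_0^T\cD\le C_M$, with $C_M$ independent of $K$. Choose $K=2C_M$, then take $T$ and $\e$ small. The proposition follows by a continuity argument.
\end{proof}

\section{Asymptotic limit}\label{sec:limit}

\subsection{Global regularity of the limit system}

\begin{proposition}\label{prop:PE}
For data as in Theorem \ref{thm:limit}, system \eqref{PE} has a unique solution with
\[
\sup_{t\ge0}\|v_p\|_{H^1}^2+\int_0^\infty\|v_p\|_{H^2}^2\le C_M .
\]
\end{proposition}

We follow the outline of \cite{CT,HK}. When $\varrho$ varies, the horizontal viscosity couples the barotropic and baroclinic parts at top order. The functional $\mathcal Y$ below handles this coupling.

\begin{proof}
We drop the subscript $p$. Local existence in $H^1$ follows by Galerkin approximation, with Fourier modes in $x$ and the Neumann eigenfunctions of $-\varrho^{-1}\partial_z^2$ in $z$. One tests first with $-\varrho^{-1}v_{zz}$ and then with $-\Delta_hv$, in the $\varrho$-weighted inner product. Uniqueness follows from the computation leading to \eqref{err} below, with $\mathsf K=\mathsf F=0$. It remains to prove the a priori bound.

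The energy identity and $\int\varrho v=0$ give $\sup\|v\|^2+\int_0^\infty\|v\|_{H^1}^2\le C_M$. For a large constant $L$, solve $L\psi-\varrho^{-1}\psi_{zz}=v$ with Neumann conditions. Set
\begin{gather*}
\mathcal X=\int\varrho|v|^4,\qquad \mathcal X_1=\int|v|^2|\nabla v|^2,\\
\mathcal Y=\int\bigl(L\varrho|\nh\psi|^2+|\nh\psi_z|^2\bigr),\qquad \mathcal Y_1=\|\Delta_h\psi,\Delta_h\psi_z\|^2 .
\end{gather*}
Both $\varrho w=\dvh\psi_z-L\int_0^z\varrho\dvh\psi$ and $\dvh\av v$ are bounded in $L^2_z$ by $C\|\nh\psi\|_{H^1_z}$. Therefore
\begin{equation}\label{wY}
\|w\|_{L^4_hL^2_z}^4+\|\dvh\av v\|_4^4\le C\mathcal Y\mathcal Y_1,\qquad \||v|^2\|_{L^4_hL^2_z}^4\le C\mathcal X(\mathcal X+\mathcal X_1).
\end{equation}
The pressure is given by $\av\varrho\Pi=\dvh\av v-\Delta_h^{-1}\dvh\dvh\av{\varrho v\otimes v}$. Testing \eqref{PE} with $|v|^2v$ gives
\[
\mathcal X'+\mathcal X_1\le C\|\Pi\|_4^2\|v\|_{L^4_hL^2_z}^2\le C_M\|v\|_{H^1}\bigl(\mathcal Y\mathcal Y_1+\mathcal X(\mathcal X+\mathcal X_1)\bigr)^{1/2}.
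\]

Now test with $-\Delta_h\psi$. The pressure drops out, because $\dvh\av{\varrho\psi}=0$. The vertical viscosity has a good sign, because $\varrho^{-1}\partial_z^2$ commutes with its resolvent. With $\phi=\Delta_h\psi$, the horizontal viscosity contributes
\[
\int\bigl(L|\phi|^2+\varrho^{-1}|\phi_z|^2+(\varrho^{-1})'\phi\cdot\phi_z\bigr)\ge\fc\mathcal Y_1,
\]
provided $L$ is large. Write the convection as $\dvh(\varrho v\otimes v)+(\varrho wv)_z$. Then
\[
\mathcal Y'+\fc\mathcal Y_1\le C\mathcal X_1+C\|wv\|^2 .
\]
By $\|w\|_{L^\infty_z}^2\le2\|w\|_{L^2_z}\|w_z\|_{L^2_z}$ and \eqref{wY},
\[
\|wv\|^2\le C\|v\|_{H^1}(\mathcal Y\mathcal Y_1)^{1/4}\bigl(\mathcal X(\mathcal X+\mathcal X_1)\bigr)^{1/4}.
\]
Also $\mathcal X\le C\|v\|_{H^1}^2(1+\mathcal X)$. For a small constant $\alpha>0$, Young's inequality now yields
\[
(\mathcal X+\alpha\mathcal Y)'+\fc(\mathcal X_1+\mathcal Y_1)\le C_M\|v\|_{H^1}^2(1+\mathcal X+\alpha\mathcal Y).
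\]
Hence $\sup\mathcal X+\int_0^\infty\mathcal X_1\le C_M$.

Divide the momentum equation by $\varrho$, differentiate in $z$, and test with $v_z/\varrho$. With this weight, the convection reduces to $\int\varrho^{-1}(v_z\cdot\nh v-v_z\dvh v)\cdot v_z$. This is at most $C\|v\|_4\|v_z\|_4\|\nh v_z\|$. Thus
\[
\ddt\int\varrho^{-1}|v_z|^2+\fc\|\nabla v_z\|^2\le C(1+\|v\|_4^8)\|v\|_{H^1}^2 .
\]
Finally, testing \eqref{PE} with $-\Delta_hv$ and using \eqref{aniso} gives
\[
\ddt\int\varrho|\nh v|^2+\fc\|\nabla\nh v\|^2\le C\mathcal X_1+C\|v_z\|^2\|v_z\|_{H^1}^2\|\nh v\|^2 .
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{Convergence of the slow wave}

As in \cite{OW}, we remove the oscillating terms by an integration in time.

\begin{proposition}\label{prop:rate}
Let $T\le\infty$, and suppose that $\cE(t)+\int_t^{\min(t+1,T)}\cD\le K$ on $[0,T)$. Then \eqref{rate} holds on $[0,T)$, with a constant depending on $K$ and $M$ but not on $T$. If $\PP v_0\to v_{p,0}$ in $L^2$, then $U\rightharpoonup(v_p,w_p)$.
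\end{proposition}

\begin{proof}
Put $v_\sigma=\PP v$, $U_\sigma=(v_\sigma,w[v_\sigma])$ and $\varsigma=(\rho-\rho_s)/\e$. For $f$ of mean zero let
\[
\mathcal Bf=\Bigl(\frac{\nh\Delta_h^{-1}\av f}{\av\varrho},\ \frac1\varrho\int_0^z\Bigl(f-\varrho\frac{\av f}{\av\varrho}\Bigr)\Bigr).
\]
Then $U-U_\sigma=\mathcal B\dv(\varrho U)$. The continuity equation gives
\begin{equation}\label{osc}
U-U_\sigma=\e S_t+E,\qquad S=-\mathcal B\varsigma,\qquad E=-\mathcal B\dv\bigl((\rho-\varrho)U\bigr).
\end{equation}
We have $\|\varsigma\|_{H^1}+\|\varsigma\|_{L^4_hL^\infty_z}\lesssim1$ and $\|\varsigma\|_{H^2}\lesssim\sd$. Write $S=(S_h,S_3)$ and $E=(E_h,E_3)$. Then
\begin{gather*}
\|S_h\|_{H^2}+\|\dv S\|_{H^1}\lesssim1,\qquad \|S_h\|_{H^3}\lesssim\sd,\qquad\|\nabla S\|_{L^4_hL^\infty_z}\lesssim\sd^{1/2},\\
\|E_h\|_3\lesssim\kappa,\qquad\|\nabla E_h\|+\|E_3\|_{L^2_hL^\infty_z}\lesssim\kappa\sd^{1/2}.
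\end{gather*}

We also claim that $\e\|S\|_\infty\lesssim\kappa$. In general, the Brezis--Gallou\"et inequality gives $\|S_3\|_\infty\le C\|q\|_{L^\infty_hL^2_z}\lesssim|\log\e|^{1/2}$. If $p'(\varrho)$ is constant, then the part $A_\varrho\av q$ of $\varsigma$ does not contribute to $S_3$. The rest is
\[
A_\varrho(q-\av q)+(A_s-A_\varrho)q+O(\e q^2).
\]
Here $\|q-\av q\|_{L^\infty_hL^2_z}^2\le C\|q_z\|\|q\|_{H^2}\lesssim1$, and the claim follows.

Apply $\PP$ to the equation for $v$ in \eqref{sym}. This removes gradients that are independent of $z$. It therefore replaces $\e^{-1}\nh q$ by $\nh\int_0^z\theta$, and shows that $\|\partial_tv_\sigma\|\lesssim\sd$. It also removes the term $(v-v_\sigma)\cdot\nh(v-v_\sigma)$. Using \eqref{osc} and \eqref{X}, we find
\[
\partial_tv_\sigma+\PP(U_\sigma\cdot\nabla v_\sigma-\varrho^{-1}\Delta v_\sigma)=\PP(\mathsf K_t+\mathsf F),
\]
where
\begin{align*}
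\mathsf K={}&-\e\bigl(S\cdot\nabla v_\sigma+v_\sigma\cdot\nh S_h-\varrho^{-1}\Delta_hS_h\bigr)+\e^2\nh\int_0^zw,\\
\mathsf F={}&\e\bigl(S\cdot\nabla\partial_tv_\sigma+\partial_tv_\sigma\cdot\nh S_h\bigr)-E\cdot\nabla v_\sigma-v_\sigma\cdot\nh E_h+\varrho^{-1}\Delta_hE_h\\
&+(\rho^{-1}-\varrho^{-1})\Delta v-\e^2\nh\int_0^z(\rho^{-1}\Delta w-U\cdot\nabla w).
\end{align*}
The bounds above and \eqref{aniso} give
\[
\|\mathsf K\|\lesssim\kappa,\qquad \|\mathsf K\|_{H^1}+\|\mathsf F\|_{(H^1)'}\lesssim\kappa\sd .
\]
In the first term of $\mathsf F$ one integrates by parts, using $S_3=0$ on the walls.

Let $k=\PP\mathsf K$ and $e=v_\sigma-v_p-k$. Test the equation for $e$ with $\varrho e$. The difference of the convective terms is
\[
U_\sigma\cdot\nabla(e+k)+(e+k,w[e+k])\cdot\nabla v_p .
\]
The first part contributes at most $C\||U_\sigma|k\|\,\|\nabla e\|\lesssim\kappa\sd\|\nabla e\|$. The second contributes at most
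\[
C\|e+k\|_{H^1}\|\nabla v_p\|_{L^4_hL^2_z}\|e\|_{L^4_hL^2_z}.
\]
By \eqref{norm}, $|\int\varrho e|\lesssim\kappa$. Poincar\'e's inequality therefore gives
\begin{equation}\label{err}
\ddt\int\varrho|e|^2+\fc\|e\|_{H^1}^2\le C_M\|v_p\|_{H^2}^2\|e\|^2+O_K(\kappa^2\sd^2).
\end{equation}
Proposition \ref{prop:PE} and Gr\"onwall's inequality prove \eqref{rate}. The last assertion follows from \eqref{osc}.
\end{proof}

\section{Acoustic waves and global existence}\label{sec:waves}

The following bound is independent of both the length of the interval and the a priori constant.

\begin{proposition}\label{prop:key}
For every $M\ge1$ there is $M_*\ge M$ with the following property. Let $\tau(M)\le T<\infty$. Consider solutions on $[0,T]$, along a sequence $\e\to0$, with admissible data, $\cE(0)\le M$, and $\sup\cE+\int_0^T\cD\le K$ for some $K$. Then
\[
\limsup_{\e\to0}\int_{\mathcal I}\cE\,dt\le M_*\min(1,|\mathcal I|)\qquad\text{for every interval }\mathcal I\subset[0,T].
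\]
\end{proposition}

We pass to subsequences freely. Constants $C_M$ do not depend on $K$ or $T$. We may assume that $\PP v_0$ converges in $L^2$. By Proposition \ref{prop:rate} and interpolation, $v_\sigma\to v_p$ in
\begin{equation}\label{spaces}
C_tH^{1/2}\cap L^2_tH^{3/2}\cap L^a_tH^1\qquad\text{for all }a<\infty .
\end{equation}

\subsection{The horizontal acoustic wave}

Define $Q(t,x)$ by requiring that $\rho^*=R(\e Q-G)$ satisfy $\av{\rho^*}=\av\rho$. Thus $\rho^*$ is the hydrostatic density with the same column mass as $\rho$. A star indicates evaluation at $\rho^*$. Put
\[
r=\frac{q-Q}\e,\qquad m=\av\varsigma,\qquad J=\av{\rho v},\qquad \Phi=\frac{\Delta_h^{-1}\dvh J}{\av{\rho_s}},\qquad \eta_*=\e Q_t=-\frac{\dvh J}{\av{A^*}} .
\]
The functions $m$, $Q$, $J$, $\nh\Phi$ are bounded in $L^\infty_tH^1\cap L^2_tH^2$. Moreover, $v-v_\sigma-\nh\Phi\to0$ in $L^\infty_tH^1$.

In each column $r$ vanishes somewhere, and $r_z=\theta$. Also $\e\av{A^*\nh r}=\av{(A^*-A)\nh q}$. It follows that $r$ is regular, and that $\e Q$ and $\e^2r$ tend to zero uniformly. The mass condition gives $\av{A_\varrho r}\to0$ in $L^4_{t,x}$. By \eqref{X}, $\theta=-\e^2w_t+O_K(\e)$ in $L^2_tL^2$. Consequently,
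\begin{equation}\label{rweak}
e^{iat/\e}\av{\varrho r}\rightharpoonup0\qquad\text{for bounded real }a=a^\e .
\end{equation}

Let $\mathsf c^2=\av{\rho_s}/\av{A_s}$. Integrating the first two equations of \eqref{CNS} in $z$, we obtain
\begin{equation}\label{hor}
m_t+\e^{-1}\av{\rho_s}\Delta_h\Phi=0,\qquad \av{\rho_s}\Phi_t+\e^{-1}\mathsf c^2m=\mathcal N .
\end{equation}
Here $\mathcal N$ is the mean-free part of
\[
\dvh\av v-\Delta_h^{-1}\dvh\dvh\av{\rho v\otimes v}-m^2f(\e m)-\av{\varrho r}+o(1),
\]
the function $f$ is smooth, and $o(1)$ tends to zero in $L^4_{t,x}$. The function $\mathcal N$ is bounded in $L^2_tH^1\cap L^4_{t,x}$.

With $|D|=\sqrt{-\Delta_h}$, set
\[
Z=\mathsf cm+i\av{\rho_s}|D|\Phi,\qquad \cZ^\e=e^{it\mathsf c|D|/\e}Z .
\]
Then $\partial_t\cZ^\e=ie^{it\mathsf c|D|/\e}|D|\mathcal N$. By the Aubin--Lions lemma, $\cZ^\e\to\cZ$ in the spaces \eqref{spaces}.

\begin{lemma}\label{lem:hor}
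We have $\ \sup_{[0,T]}\|\cZ\|_{H^1}^2+\int_0^T\|\cZ\|_{H^2}^2\le C_M$.
\end{lemma}

\begin{proof}
By \eqref{energy}, $\sup\|Z\|^2+\int_0^T\|\nh\operatorname{Im}Z\|^2\le C_M+o(1)$. By the Riemann--Lebesgue lemma, the integral tends to $\frac12\int_0^T\|\nh\cZ\|^2$.

We have $\dvh\av v=\Delta_h\Phi+\dvh\av{v_p}+o(1)$ and $i|D|\Delta_h\Phi=\Delta_h(Z-\overline Z)/(2\av{\rho_s})$. After filtering, the terms with $\overline Z$, $\dvh\av{v_p}$ and $\av{\varrho r}$ tend weakly to zero. Hence
\[
\cZ_t-\frac{\Delta_h\cZ}{2\av\varrho}=F,
\]
where $F$ is the weak limit of the filtered quadratic terms. The embedding $H^{1/2}(\mathbb T^2)\subset L^4$ and the strong convergence in \eqref{spaces} give
\[
\|F\|\le C\|\cZ,v_p\|_{H^{1/2}}\|\cZ,v_p\|_{H^{3/2}}\qquad\text{for a.e. }t .
\]
By interpolation,
\[
\ddt\|\nh\cZ\|^2+\fc\|\Delta_h\cZ\|^2\le C_M\bigl(\|\cZ\|_{H^1}^2+\|v_p\|_{H^2}^2\bigr)\bigl(1+\|\nh\cZ\|^2\bigr).
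\]
Gr\"onwall's inequality proves the lemma.
\end{proof}

In particular, $\Phi\rightharpoonup0$, $\eta_*\rightharpoonup0$, and
\begin{equation}\label{L8}
\limsup_{\e\to0}\int_0^T\|v,Q,m,\nh\Phi\|_{H^1}^8\le C_M .
\end{equation}

\subsection{The vertical acoustic wave}

\paragraph{The exact equations.}
Let $\Gamma=\av{A^*}^{-1}\int_0^zA^*$ and $If=\int_0^zf-\Gamma\av f$. Define
\[
\xi=\e^{-2}\int_0^z(\rho^*-\rho),\qquad y=\e^2\xi_t=\rho w+I\dvh(\rho v).
\]
Both functions vanish on the walls. The functions
\[
\xi_{zz}=-A\theta+\e^{-2}(A-A^*)G',\qquad y_z=A^*\eta_*-A\eta
\]
are regular, and $|\xi_z|$ is comparable to $|r|$. Let $I_\varrho$ be the operator $I$ with $A_\varrho$ in place of $A^*$. Then
\begin{equation}\label{wsplit}
w=y/\varrho+w^\sharp+o(1)\quad\text{in }L^2_{t,x}H^1_z,\qquad w^\sharp=-\varrho^{-1}I_\varrho(\varrho\dvh v)\rightharpoonup w_p .
\end{equation}

Expand $p(\rho)=p(\rho^*)-\e^2c_*^2\xi_z+\e^4\mathsf p\,\xi_z^2$, where $\mathsf p\to\frac12p''(\varrho)$ uniformly. We use $IA^*=0$, and $I\partial_zf=f$ for $f$ vanishing on the walls. The momentum equations then give
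\begin{equation}\label{yeq}
y_t+\e^{-2}\mathcal L^*\xi=F-\e^{-1}(I\rho^*)\Delta_hQ,\qquad \mathcal L^*\xi=-\rho^*(\xi_z/A^*)_z,
\end{equation}
where
\begin{align*}
F={}&-(\mathsf p\,\xi_z^2+\rho w^2)_z-2\dvh(\rho wv)+\Delta w+I\Delta_h\bigl(c_*^2\xi_z-\e^2\mathsf p\,\xi_z^2\bigr)\\
&+I\bigl(\Delta\dvh v-\dvh\dvh(\rho v\otimes v)\bigr)-\Gamma_t\dvh J .
\end{align*}

\paragraph{Filtering.}
With Dirichlet conditions, $\mathcal L^*$ is self-adjoint and positive in $L^2(dz/\rho^*)$. Its eigenvalues $(\omega_n^*)^2$ are simple. Let $e_n^*$ be the normalized eigenfunctions, with positive slope at $z=0$. Both $\omega_n^*$ and $e_n^*$ are smooth functions of $\e Q$. Let $\omega_n^\e$ and $\beta_n^\e$ be the value and the derivative of $\omega_n^*$ at $\e Q=0$. As $\e\to0$, these quantities converge to $\omega_n$ and $\beta_n$, and $e_n^*\to e_n$. Here $(\omega_n^2,e_n)$ are the eigenpairs associated with $\varrho$.

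Put $E_n=e_n^*/\rho^*$ and
\begin{gather*}
a_n=\av{(\omega_n^*\xi+iy)E_n},\qquad \gamma_n=\av{E_nI\rho^*}/\omega_n^*,\\
\vartheta_n=\e^{-2}\omega_n^\e t-\beta_n^\e\Phi,\qquad b_n^\e=e^{i\vartheta_n}(a_n+\e\gamma_n\Delta_hQ).
\end{gather*}
The term $\e\gamma_n\Delta_hQ$ removes the singular forcing in \eqref{yeq}. The term $\beta_n^\e\Phi$ removes the frequency shift of order $\e^{-1}$. Indeed, $\mathsf c^2m=\av{\rho_s}Q+O(\e Q^2)$, so \eqref{hor} shows that
\[
V_n:=\partial_t\vartheta_n-\e^{-2}\omega_n^*=-\beta_n^\e\mathcal N/\av{\rho_s}+O_n(Q^2).
\]
This function is real and bounded in $L^4_{t,x}$. From \eqref{yeq} we obtain
\begin{equation}\label{beps}
\partial_tb_n^\e=iV_nb_n^\e+e^{i\vartheta_n}\Bigl(i\av{FE_n}+\eta_*l_n+\gamma_n\Delta_h\eta_*+\e\gamma_n'\eta_*\Delta_hQ\Bigr).
\end{equation}
Here $l_n=\av{\xi(\omega_n^*E_n)'+iyE_n'}$, and the primes in \eqref{beps} and in $l_n$ denote derivatives in $\e Q$.

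The multipliers $e^{i\vartheta_n}$, $E_n$, $\Gamma$, $\gamma_n$ are bounded in $L^\infty_tH^2(\mathbb T^2)$. So the right side of \eqref{beps} is bounded in $L^2_tH^{-1}(\mathbb T^2)$. Moreover, $e^{i\vartheta_n}a_n$ is bounded in $L^2_tH^1$, and it differs from $b_n^\e$ by $o(1)$ in $L^2_{t,x}$. Hence $b_n^\e\to b_n$ in $L^2_{t,x}$, with $b_n\in L^2_tH^1\cap H^1_tH^{-1}$.

Write $|b|_k^2=\sum_n\omega_n^{2k}|b_n|^2$ and $|b|=|b|_0$. By Fatou's lemma, $|b|_1\in L^\infty_tL^2\cap L^4_{t,x}$. Define the real profiles $\Xi$ and $Y$, which depend on $\e$, by
\[
\av{(\omega_n\Xi+iY)e_n/\varrho}=e^{-i\vartheta_n}b_n\qquad\text{for all }n .
\]
The norms $\|\Xi_z,Y\|_{L^2_z}$ and $\|\Xi_{zz},Y_z\|_{L^2_z}$ are comparable to $|b|$ and $|b|_1$, respectively. The pair $(\xi,y)$ is bounded in $L^2_{t,x}(H^3_z\times H^2_z)$. By the compactness of the Sobolev embeddings in $z$, the tails of its expansion in the $e_n$ are uniformly small in $L^2_{t,x}(H^2_z\times H^1_z)$. Therefore
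\begin{equation}\label{profile}
(\xi-\Xi,\ y-Y)\to0\qquad\text{in }L^2_{t,x}(H^2_z\times H^1_z).
\end{equation}

\begin{lemma}[Limit amplitude equations]\label{lem:amp}
The amplitudes satisfy
\begin{equation}\label{amp}
\partial_tb_n+\mathsf v_n\cdot\nh b_n+\tfrac12(\dvh\mathsf v_n)b_n=\zeta_n\Delta_hb_n-\lambda_nb_n+k_nb_n+B_n,
\end{equation}
where $\mathsf v_n=\av{v_pe_n^2/\varrho}$, and the following hold.
\begin{enumerate}
\item[(i)] The $\zeta_n$ and $\lambda_n$ are constants, with $\operatorname{Re}\zeta_n\ge\fc$, $\zeta_n\to\nu>0$ and $\lambda_n\ge\fc\,\omega_n^2$.
\item[(ii)] $\operatorname{Re}k_n\le0$ and $\|k_n\|_{L^4_{t,x}}\le C_{n,M}$.
\item[(iii)] Almost everywhere, $|B_n|\le C_n|b|^2$, $\ |B|\le C|b|^{1/2}|b|_1^{3/2}$, and $\operatorname{Re}\sum_n\overline{b_n}B_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend functions by zero outside $(0,T)$. Call a bounded sequence $f^\e$ in $L^1$ \emph{moderate} if $f^\e(\cdot+h_\e)-f^\e\to0$ in $L^1$ whenever $h_\e=O(\e^2)$. Shifting by half a period shows that
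\begin{equation}\label{RL}
e^{i\omega^\e t/\e^2}f^\e\rightharpoonup0\qquad\text{if $f^\e$ is moderate and }\omega^\e\to\omega\ne0 .
\end{equation}
Fixed functions, such as $b_n$, are moderate. The derivatives $\e v_t$, $\e J_t$, $\e Q_t$ are bounded in $L^2_tL^2$. By interpolation, $v$, $\nh v$, $w^\sharp$, $\eta_*$, $\Phi$, $\nh\Phi$, $\Delta_h\Phi$ are moderate. A product of moderate sequences is moderate if it is bounded in some $L^a$ with $a>1$.

Test \eqref{beps} with a smooth function, and move all derivatives of $F$ and of $\Delta_h\eta_*$ onto the other factors. Since $\e Q\to0$ in $L^\infty_{t,x}\cap L^2_tH^2$, all coefficients may be replaced by their values at $\varrho$. The term $\e^2\mathsf p\,\xi_z^2$ and the last term of \eqref{beps} tend to zero. By \eqref{wsplit} and \eqref{profile}, we may replace $(\xi,w)$ by $(\Xi,Y/\varrho+w^\sharp)$. We now sort the terms by their degree in $(\Xi,Y)$.

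\emph{Degree zero.} These terms vanish in the limit, by \eqref{RL}.

\emph{Degree one.} The $\omega_n$ are distinct and positive. By \eqref{RL}, only the part $e^{-i\vartheta_n}b_ne_n/(2\omega_n)$ of $\Xi$ and the part $e^{-i\vartheta_n}b_ne_n/(2i)$ of $Y$ contribute. The term $\eta_*l_n$ then vanishes, because $\eta_*\rightharpoonup0$. The terms $\Delta w$ and $I\Delta_h(c_*^2\xi_z)$ give
\[
\zeta_n(\nh-i\nh\vartheta_n)^2b_n-\lambda_nb_n,
\]
with
\[
\zeta_n=\frac12\av{e_n^2/\varrho^2}+\frac i{2\omega_n}\av{\varrho^{-1}e_nI_\varrho(c_\varrho^2e_n')},\qquad \lambda_n=\frac12\av{|(e_n/\varrho)'|^2}.
\]
Since $\Phi\rightharpoonup0$, the weak limit of $(\nh-i\nh\vartheta_n)^2b_n$ is $\Delta_hb_n-\beta_n^2\mathsf kb_n$. Here $\mathsf k\ge0$ is the weak limit of $|\nh\Phi|^2$.

The term $-2\dvh(Yv)$ gives $-\dvh(\mathsf v_nb_n)$, plus $b_n$ times the weak limit of the imaginary function $i\av{ve_n^2/\varrho}\cdot\nh\vartheta_n$. The term $-2(Yw^\sharp)_z$ gives
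\[
-\tfrac12\av{(\varrho w_p)_z(e_n/\varrho)^2}b_n=\tfrac12(\dvh\mathsf v_n)b_n .
\]
Let $k_n$ be the sum of $-\zeta_n\beta_n^2\mathsf k$, the imaginary limit just mentioned, and the weak limit of $iV_n$. In the last of these, the linear part of $\mathcal N$ tends weakly to $\dvh\av{v_p}$, by \eqref{rweak}. Thus (ii) follows from \eqref{L8} and Proposition \ref{prop:PE}.

For (i) we use the Liouville asymptotics \cite[Chapter V, \S11]{CH}. They state that $\omega_n\sim n\pi/\av{c_\varrho^{-1}}$ and that, uniformly in $z$,
\[
e_n=\Bigl(\frac{2\varrho}{c_\varrho\av{c_\varrho^{-1}}}\Bigr)^{1/2}\sin\Bigl(\frac{n\pi}{\av{c_\varrho^{-1}}}\int_0^zc_\varrho^{-1}\Bigr)+O(1/n).
\]
Hence the $e_n$ are uniformly bounded, and $\operatorname{Re}\zeta_n$ has a positive limit $\nu$. The identity $I_\varrho(c_\varrho^2e_n')=c_\varrho^2e_n-I_\varrho((c_\varrho^2)'e_n)$ gives $\operatorname{Im}\zeta_n=O(1/n)$. Poincar\'e's inequality gives $\lambda_n\ge\fc\av{|e_n'|^2}\ge\fc\,\omega_n^2$.

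\emph{Degree two.} Let $N=-\bigl(\frac12p''(\varrho)\Xi_z^2+Y^2/\varrho\bigr)_z$, and let $B_n$ be the weak limit of $ie^{i\vartheta_n}\av{Ne_n/\varrho}$. An integration by parts gives $|\av{Ne_n/\varrho}|\le C_n|b|^2$. The one-dimensional Agmon inequality gives $\|N\|_{L^2_z}\le C|b|^{1/2}|b|_1^{3/2}$. These bounds do not depend on $\e$, so they pass to the limit. In particular, $B\in L^2_{t,x}\ell^2$.

Finally, $\operatorname{Re}\sum\overline{b_n}B_n$ is the weak limit of the cubic form
\[
\mathcal T=\av{NY/\varrho}=\bigl\langle(\tfrac12p''A^2P^2+\varrho W^2)W_z\bigr\rangle,\qquad W=Y/\varrho,\quad P=\Xi_z/A .
\]
In this paragraph all coefficients are evaluated at $\varrho$. Since $|\mathcal T|\le C|b|_1^3$, it suffices to consider finitely many modes. The flow $a_n\mapsto e^{-i\omega_n\tau}a_n$ reads $\dot W=P_z$, $A\dot P=(\varrho W)_z$. The derivative $A'=dA/d\rho$ satisfies $\varrho A'=A-p''A^2$. An integration by parts therefore gives
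\[
\mathcal T=-\frac d{d\tau}\bigl\langle\tfrac12APW^2+\tfrac16AA'P^3\bigr\rangle .
\]
So $\mathcal T$ contains no monomial in $(a_n,\overline{a_n})$ that is invariant under the flow. By \eqref{RL}, each of its monomials tends weakly to zero.
\end{proof}

\begin{lemma}\label{lem:vert}
We have $\ \sup_{[0,T]}\||b|_1\|^2+\int_0^T\||b|_1\|^2\le C_M$.
\end{lemma}

\begin{proof}
On $[0,\tau(M)]$, Proposition \ref{prop:local} gives $\||b|_1\|\le C_M$. Test \eqref{amp} with $\overline{b_n}$ and sum over $n$. By Lemma \ref{lem:amp},
\begin{equation}\label{bL2}
\sup\|b\|^2+\int_0^T\bigl(\|\nh b\|^2+\||b|_1\|^2\bigr)+\|b\|_{L^4_{t,x}}^4\le C_M .
\end{equation}
Choose $t_0<\tau(M)$ with $\|b(t_0)\|_{H^1}\le C_M$. From now on we work on $[t_0,T]$. Fix $n_0$, independent of $M$, such that $|\zeta_n-\nu|\le\nu/10$ for $n>n_0$. Put
\[
\mathsf l^2=\sum_{n\le n_0}|b_n|^2,\qquad \mathsf h^2=\sum_{n>n_0}|b_n|^2 .
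\]

\emph{Low modes.} Testing with $-\Delta_h\overline{b_n}$ gives
\[
\ddt\|\nh b_n\|^2+\fc\|\Delta_hb_n\|^2\le C\|v_p\|_{H^2}^2\|\nh b_n\|^2+C_n\|k_n,\dvh\mathsf v_n,b\|_4^4 .
\]
By \eqref{bL2} and Proposition \ref{prop:PE},
\begin{equation}\label{low}
\sup\|\mathsf l\|_{H^1}^2+\int_{t_0}^T\|\mathsf l\|_\infty^2\le C_M .
\end{equation}

\emph{High modes.} Test with $\mathsf h^4\overline{b_n}$ and sum over $n>n_0$. Let $\mathsf g^2=\sum_{n>n_0}|\nh b_n|^2$, so that $|\nh\mathsf h|\le\mathsf g$. If every $\zeta_n$ were equal to $\nu$, the diffusion would contribute at least $\nu\int\mathsf h^4\mathsf g^2$. The differences $\zeta_n-\nu$ cost at most half of this amount. The transport terms contribute at most $C\|v_p\|_\infty\int\mathsf h^5\mathsf g$. By Lemma \ref{lem:amp}(iii),
\[
\operatorname{Re}\sum_{n>n_0}\overline{b_n}B_n=-\operatorname{Re}\sum_{n\le n_0}\overline{b_n}B_n\le C\mathsf l(\mathsf l^2+\mathsf h^2).
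\]
Since $\lambda_n\ge\fc$, we obtain
\[
\ddt\int\mathsf h^6+\fc\|\mathsf h^3\|_{H^1}^2\le C\bigl(\|v_p\|_{H^2}^2+\|\mathsf l\|_\infty^2\bigr)\int\mathsf h^6+C\|\mathsf l\|_\infty\|\mathsf l\|_6^6 .
\]
To justify this calculation, first use finitely many modes and the weight $\min(\mathsf h,L)^4$. Then let the number of modes tend to infinity, and finally let $L\to\infty$. By \eqref{low} and Gr\"onwall's inequality, $\mathsf h^3$ is bounded by $C_M$ in $L^\infty_tL^2\cap L^2_tH^1$, which embeds in $L^4_{t,x}$. With \eqref{bL2} and \eqref{low}, this gives
\[
\int_{t_0}^T\!\!\int|b|^{10}\le C_M .
\]

\emph{The vertical derivative.} Test with $\omega_n^2\overline{b_n}$, sum over finitely many modes, and let their number tend to infinity. Since $B\in L^2_{t,x}\ell^2$, we obtain $|b|_2\in L^2_{t,x}$ and
\[
\||b(t)|_1\|^2+\fc\int_{t_0}^t\||b|_2\|^2\le\||b(t_0)|_1\|^2+C\int_{t_0}^t\|B\|^2 .
\]
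From $|b|_1^2\le|b||b|_2$ we get $|B|^2\le C|b|^{5/2}|b|_2^{3/2}$. This is at most $\alpha|b|_2^2+C_\alpha|b|^{10}$ for every $\alpha>0$. Taking $\alpha$ small completes the proof.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The terms of $\cE$ that carry a positive power of $\e$ are at most $C\e^2\cD$. We have $q=Q+\e r$ and $|\theta|\le C(|\xi_{zz}|+|\xi_z|)$. Together with \eqref{wsplit}, this gives
\[
\cE\le C\bigl(\|v_\sigma,Z\|_{H^1}^2+\|\xi_{zz},y_z\|^2\bigr)+o(1)\qquad\text{in }L^1(0,T).
\]
By the convergence in \eqref{spaces} and by \eqref{profile},
\[
\limsup_{\e\to0}\int_{\mathcal I}\cE\le C\int_{\mathcal I}\bigl(\|v_p,\cZ\|_{H^1}^2+\||b|_1\|^2\bigr).
\]
Now apply Proposition \ref{prop:PE} and Lemmas \ref{lem:hor} and \ref{lem:vert}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:global} and \ref{thm:limit}]
Let $\tau_1=\min\{\tau(M),\tau(M_*+1)\}$ and $T_i=\tau(M)+i\tau_1/2$. We claim that, for each $i$ and all sufficiently small $\e$, every admissible solution with $\cE(0)\le M$ exists on $[0,T_i]$. We also claim that $\sup\cE+\int\cD$ is bounded there by a constant depending only on $M$ and $i$.

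For $i=0$ this is Proposition \ref{prop:local}. Assume the claim for some $i$. Proposition \ref{prop:key} applies to arbitrary sequences of data. So, for small $\e$, each solution has a time $t\in[T_i-\tau_1/2,T_i]$ with $\cE(t)\le M_*+1$. Proposition \ref{prop:local}, applied at that time, extends the solution to $T_{i+1}$ with a uniform bound. This proves the claim.

Fix the first $i$ with $T_i\ge M_*+2$. For $\e<\e_0(M)$, Proposition \ref{prop:key} gives $\int_0^{T_i}\cE\le M_*+1$ for all such solutions. Hence there is $t_1\in[1,T_i]$ with $\cE(t_1)\le1\le M$. The solution at time $t_1$ is admissible, so the argument can be repeated indefinitely with the same $\e_0$. This proves Theorem \ref{thm:global}. Theorem \ref{thm:limit} then follows from Propositions \ref{prop:PE} and \ref{prop:rate} with $T=\infty$.
\end{proof}

\section{Some remarks}\label{sec:remarks}

\subsection{Gravity potential}

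For $G=\e Nz$, the linear analysis in \cite[Section 6.2]{LL} finds modes $e^{ik_3z}$ that grow at a rate close to $|N|/(2\e)$. These modes do not satisfy $w=0$ on the walls. The potential $Nz$ is not periodic, so the energy identity \eqref{energy} does not apply to them. Theorems \ref{thm:global} and \ref{thm:limit} cover this potential in the channel, where the limit holds for all times.

\subsection{Viscosity}

Like \cite{LL}, we use the eddy viscosity $\Delta w$. For the anisotropic stress tensor discussed there, the horizontal diffusion of $w$ degenerates as $\e\to0$. Both Lemma \ref{lem:first} and Lemma \ref{lem:vert} rely on that diffusion, and our results do not cover the degenerate case.

\end{document}
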